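\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Strata}{{\mathcal{ST}}}
\newcommand{\pa}{\partial}

\begin{document}

\title{A short proof that transverse strings give the cord algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, McGibbon, Sullivan and Sullivan build an algebra from the open strings transverse to a framed codimension 2 submanifold, and identify it with a specialization of Ng's cord algebra. We give a more direct proof. The skein relation is read off from the cobar differential, and one special case of that relation accounts for the coefficient ring.
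\end{abstract}

\maketitle

\section{Introduction}

An open string which crosses a codimension 2 submanifold $K\subset M$ can be cut in two at the crossing, or diverted around $K$. Basu, McGibbon, Sullivan and Sullivan \cite{BMSS} assemble these operations into a differential graded coalgebra. From the zeroth homology of its cobar construction they obtain the {\bf string algebra} $A_{St}$. They compare it with the cord algebra of Ng \cite{Ng2,Ng3} with all longitudes set to $1$, written $A_{Ng}$. This note simplifies the proof of their main result, which appears in precise form as Theorem \ref{Main.thm} below.

\begin{thm}[{\cite[Theorems 1.1 and 3.2]{BMSS}}]
For every connected framed codimension 2 submanifold of a connected manifold, $A_{St}$ and $A_{Ng}$ are isomorphic $\Z[\mu^{\pm1}]$-algebras.
\end{thm}

The reason is as follows. Let $H$ be the zeroth homology of the cobar construction, with an identity adjoined. A cobar construction is a free algebra, so $H$ comes with a presentation. This presentation is already the part of Ng's which does not mention $\mu$. His other relations say only that $\mu$ equals a certain invertible element $u$ of $H$. Equating $u$ with a central variable is the same as making $u$ central, and so
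\[
A_{Ng}\;=\;H[\mu^{\pm1}]/(\mu-u)\;\cong\;H/(uh-hu : h\in H)\;=\;A_{St}.
\]

The proof in \cite{BMSS} divides by the boundaries in three stages, collapsing the tensor algebra to a quotient of a group ring with a twisted product (Proposition 2.11 there). It then compares two pairs of ideals in that ring (Proposition 2.14 and Lemma 2.15), and finally rewrites the result as a quotient of a tensor algebra again. We do not use the twisted ring, the passages to it and back, or the comparison of ideals. Nor do we need to distinguish families of strings by how their ends move in $K$.

Two ingredients are taken from \cite{BMSS}: closing a string up to a loop, and the formulas for $u^{\pm1}$. Ng observed, after \cite[Definition 2.2]{Ng3}, that his meridian relations follow from the others. Lemma \ref{Unit.lma} is that computation, made before $\mu$ is introduced. The description of cords by double cosets is standard; see the appendix to \cite{Ng2} by Gadgil and Ng, or \cite{Ka}. What we need of these facts is proved here.

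The twisted group ring has its own explanation through the bar construction, due to Basu \cite{Ba}. There are also string models of the cord algebra based on other chain complexes. Cieliebak, Ekholm, Latschev and Ng \cite[Section 2]{CELN} use broken strings, and for knots they retain the longitude variable. Variants over $\R$ and $\Z/2$ appear in \cite[Section 6]{Ok} and \cite[Section 4]{OP}. Reading skein relations off from $1$-chains is common to \cite{BMSS}, \cite{CELN} and this note.

Section \ref{Strings.sec} recalls the strings, finds the presentation of $H$ and the element $u$, and treats the unknot. Section \ref{Cord.sec} recalls the cord algebra and proves the theorem.

\section{Transverse strings}
\label{Strings.sec}

The first two subsections recall the construction of \cite{BMSS}.

\subsection{The space of strings}

Let $K$ be a connected, properly embedded, framed codimension 2 submanifold of a connected manifold $M$. The framing identifies a thin open tubular neighborhood of $K$ with $K\times\C$. Put $N=K\times\{|z|\le1\}$ and $\Gamma^\pm(p)=(p,\pm1)$.

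\begin{dfn}
A {\bf string} is a smooth path $\omega:[0,1]\to M$ which begins with a radius $\{p_0\}\times[0,1]$, ends with a radius $\{p_1\}\times[-1,0]$, and in between meets $N$ only in finitely many diameters $\{p\}\times[-1,1]$. Each of these segments is traversed in the increasing direction with nonzero speed. The strings with $n$ diameters, or {\bf crossings}, form a space $\Strata_n$ with the $C^\infty$ topology.
\end{dfn}

\subsection{The operations}

Let $e(p)$ and $m(p)$ be the clockwise and counterclockwise unit half circles from $\Gamma^-(p)$ to $\Gamma^+(p)$. A string is {\bf resolved} at a crossing by replacing the diameter with one of these arcs, pushed slightly off $N$ and smoothed. It is {\bf split} by cutting it at $K$ into two strings.

On the singular chains of $\bigsqcup_n\Strata_n$, let $\pa$ be the boundary. Let $R$ be the alternating sum, over the crossings, of the sum of the two resolutions. Let $\Delta$ be the alternating sum of the splittings, followed by the Alexander--Whitney map. These define the coalgebra $\mathcal C$ of \cite{BMSS}. Its cobar construction $\Omega\mathcal C$ is the non-unital tensor algebra on the chains, where a $k$-simplex of $\Strata_n$ has degree $k+n$. The differential is the derivation $d=\pa+R+\Delta$.

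We need $d$ only on the generators of degree one. These are the paths $\sigma$ in $\Strata_0$ and the points $\omega$ of $\Strata_1$, and
\begin{equation}
\label{d.eq}
d\sigma=\sigma(1)-\sigma(0),\qquad d\omega=\omega^e+\omega^m+\omega'\otimes\omega''.
\end{equation}
Here $\omega^e,\omega^m$ are the two resolutions of $\omega$, and $\omega',\omega''$ are its first and second pieces.

\subsection{The cobar in degree zero}

Fix $q\in K$ and write $K^+=\Gamma^+(K)$. Let $\pi=\pi_1(M\setminus K,\Gamma^+(q))$, with identity $e$, and let $L\subset\pi$ be the image of $\pi_1(K^+)$. Paths are composed from left to right, and a bar denotes reversal. The meridian $m\in\pi$ is the class of the circle $\overline{e(q)}\,m(q)$.

Given $\omega\in\Strata_0$ ending at $p_1$, delete its two radii and append $e(p_1)$. This gives a path $c(\omega)$ in $M\setminus K$ with both ends on $K^+$. Joining the ends to the base point within $K^+$ gives an element $x\in\pi$, which we call a {\bf label} of $\omega$. As the joining paths vary, the labels fill out the double coset $LxL$.

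\begin{lma}
\label{Label.lma}
Labels define a bijection $\pi_0(\Strata_0)\to L\backslash\pi/L$. Moreover, each $x\in\pi$ is the class of $c(\omega)$ for some $\omega\in\Strata_0$ with both ends at $q$.
\end{lma}

\begin{proof}
Along a path in $\Strata_0$, the path $c(\omega)$ changes by a homotopy with ends on $K^+$, which preserves the double coset. So the map is well defined.

Call a continuous path {\em standard} if its first and last thirds are constant speed segments $\{p_0\}\times[0,2]$ and $\{p_1\}\times[-2,0]$, and its middle third lies in $M\setminus N$. Both $c$ and labels make sense for standard paths. As $M\setminus N\subset M\setminus K$ is a homotopy equivalence, each $x$ is the class of $c(\gamma)$ for a standard $\gamma$ with both ends at $q$. For the same reason, two standard paths with a common label are homotopic through standard paths: drag their end segments to $q$ along the joining paths, chosen smooth, and then deform one middle third into the other.

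It remains to pass between standard paths and strings. A radial isotopy expanding $N$, followed by a reparametrization, moves any string within $\Strata_0$ to a standard one. In the other direction, a continuous map of manifolds which is smooth near a closed set is homotopic, relative to that set, to a smooth map \cite[Theorem 6.26]{Lee}. Apply this with target $M\setminus N$, keeping the first and last quarters of each path fixed. It deforms a standard path into a string. Keeping also the two ends of the homotopy fixed, it deforms a standard homotopy between two strings into a path in $\Strata_0$.
\end{proof}

Let $H=\Z\oplus H_0(\Omega\mathcal C)$ be the ring obtained by adjoining an identity. For $x\in\pi$, define $[x]\in H$ to be {\em minus} the class of a string with label $x$. By Lemma \ref{Label.lma} and \eqref{d.eq}, the choice of string does not matter.

\begin{prop}
\label{H.prop}
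As a unital ring, $H$ is presented by the generators $[x]$, $x\in\pi$, and the relations
\begin{align}
[lx]&=[x]=[xl] &&(x\in\pi,\ l\in L),\label{Long.eq}\\
[x][y]&=[xy]+[xmy] &&(x,y\in\pi).\label{Skein.eq}
\end{align}
\end{prop}

\begin{proof}
A word of degree one has one letter of degree one, and $d$ kills its other letters. Hence $H$ is the free unital ring on the points of $\Strata_0$, modulo the two-sided ideal generated by the elements \eqref{d.eq}. By Lemma \ref{Label.lma}, dividing by the $d\sigma$ leaves the generators $[x]$ subject only to \eqref{Long.eq}.

Now let $\omega\in\Strata_1$ cross $K$ at $p$. Since $c(\omega')$ ends with the arc $e(p)$,
\[
c(\omega^e)\simeq c(\omega')\,c(\omega''),\qquad
c(\omega^m)\simeq c(\omega')\;\overline{e(p)}\,m(p)\;c(\omega'').
\]
Choose labels $x$ of $\omega'$ and $y$ of $\omega''$ using the same joining path at $\Gamma^+(p)$. Because $\pa N=K\times S^1$, this path conjugates the circle $\overline{e(p)}\,m(p)$ to $m$. So $\omega^e$ and $\omega^m$ have labels $xy$ and $xmy$, and $d\omega$ becomes $[x][y]-[xy]-[xmy]$. Every pair $(x,y)$ occurs: take the strings with ends at $q$ which Lemma \ref{Label.lma} provides for $x$ and $y$, and concatenate them at matching constant speeds.
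\end{proof}

\begin{remark}
The minus sign in $[x]$, which is left implicit in \cite{BMSS}, puts \eqref{Skein.eq} in Ng's form. If one prefers the opposite sign for $\Delta$ in the cobar differential, it should be omitted. Nothing else changes.
\end{remark}

\subsection{The string algebra and its coefficients}

\begin{lma}
\label{Unit.lma}
The element $u=[e]-1$ is invertible in $H$, with inverse $[\bar m]-1$. For all $x\in\pi$,
\[
u^{\pm1}[x]=[m^{\pm1}x],\qquad [x]u^{\pm1}=[xm^{\pm1}].
\]
\end{lma}

\begin{proof}
Putting $e$ in either slot of \eqref{Skein.eq} gives $u[x]=[mx]$ and $[x]u=[xm]$. In particular $u[\bar m]=[\bar m]u=[e]=u+1$, so $[\bar m]-1$ is inverse to $u$. The formulas for $u^{-1}$ follow on replacing $x$ by $\bar mx$ and by $x\bar m$.
\end{proof}

\begin{dfn}[{\cite[Definition 2.13 and Proposition 2.16]{BMSS}}]
The {\bf string algebra} $A_{St}$ is the quotient of $H$ by the two-sided ideal generated by all commutators with $\mathfrak e=[e]$ and with $\bar{\mathfrak m}=[\bar m]$. It is a $\Z[\mu^{\pm1}]$-algebra, with $\mu$ acting as the invertible central element $u=\mathfrak e-1$.
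\end{dfn}

Since $\mathfrak e=1+u$ and $\bar{\mathfrak m}=1+u^{-1}$, both become central as soon as $u$ does. Thus
\begin{equation}
\label{ASt.eq}
A_{St}=H/(uh-hu : h\in H).
\end{equation}

\subsection{An example}

For the $0$-framed unknot in $\R^3$, the group $\pi$ is infinite cyclic on $m$ and $L$ is trivial. Lemma \ref{Unit.lma} gives $[m^k]=u^k(1+u)$, so the map $\Z[\mu^{\pm1}]\to H$ sending $\mu$ to $u$ is onto. The assignment $[m^k]\mapsto\mu^k(1+\mu)$ respects \eqref{Skein.eq} and gives a left inverse. Hence $A_{St}=H\cong\Z[\mu^{\pm1}]$, which is \cite[Proposition 2.17]{BMSS}.

\section{Comparison with the cord algebra}
\label{Cord.sec}

\subsection{Ng's presentation}

Ng defines the cord algebra over $\Z[H_1(\pa N)]$ in \cite[Definition 2.1]{Ng3}. Sending the meridian to $\mu$ and the classes of loops in $K^+$ to $1$ gives the version in \cite[Definition 3.1]{BMSS}.

\begin{dfn}
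The {\bf cord algebra} $A_{Ng}$ is the unital $\Z[\mu^{\pm1}]$-algebra generated by symbols $[x]$, $x\in\pi$, subject to \eqref{Long.eq}, \eqref{Skein.eq} and
\begin{gather}
[e]=1+\mu,\label{Trivial.eq}\\
[m^{\pm1}x]=\mu^{\pm1}[x]=[xm^{\pm1}]\qquad(x\in\pi).\label{Meridian.eq}
\end{gather}
\end{dfn}

\subsection{The isomorphism}

\begin{thm}
\label{Main.thm}
The assignment $[x]\mapsto[x]$ defines an isomorphism of $\Z[\mu^{\pm1}]$-algebras $A_{St}\to A_{Ng}$.
\end{thm}

\begin{proof}
By Proposition \ref{H.prop}, relations \eqref{Long.eq} and \eqref{Skein.eq} alone define the ring $H[\mu^{\pm1}]$ of Laurent polynomials in a central variable. Relation \eqref{Trivial.eq} says that $\mu=u$, and then \eqref{Meridian.eq} holds by Lemma \ref{Unit.lma}. Therefore
\[
A_{Ng}=H[\mu^{\pm1}]/(\mu-u).
\]
Here $u$ is central, so by \eqref{ASt.eq} the inclusion of $H$ induces a ring map $A_{St}\to A_{Ng}$. It sends $u$ to $\mu$, so it is $\Z[\mu^{\pm1}]$-linear. Since $u$ is central and invertible in $A_{St}$, evaluation at $\mu=u$ is a $\Z[\mu^{\pm1}]$-algebra map $A_{Ng}\to A_{St}$. Both maps fix every generator $[x]$, so they are inverse to each other.
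\end{proof}

\end{document}
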